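\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Minimax Growth and Sign Change\\
for the Critical Choquard Equation on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Zhang proved that the $O(k)\times O(\ell)$-invariant minimax levels $c_j$ of
\[
-\Delta_{\mathbb S^n}v+\frac{n(n-2)}4v
=\left(\int_{\mathbb S^n}\frac{|v(\eta)|^p}{|\xi-\eta|^\mu}\,dV_\eta\right)|v|^{p-2}v,
\qquad p=\frac{2n-\mu}{n-2},
\]
are attained, have order $j^{2p/(p-1)}$, and carry only sign-changing invariant solutions when $j\geq2$. We give a short proof of this theorem for all $n\geq3$ and $0<\mu<n$. Compactness comes from one total variation estimate, both growth bounds from counting sign changes, and attainment from one step of the power method. A Wronskian identity and a Perron--Frobenius comparison show that one-signed invariant solutions are constant. The proof uses no deformation lemma, no sharp inequality, and no classification theorem.
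\end{abstract}

\section{Introduction}

This paper concerns weak solutions of the critical Choquard equation
\begin{equation}
Av=J_\mu(|v|^p)|v|^{p-2}v,\qquad v\in H^1(\mathbb S^n).
\label{eq:main}
\end{equation}
The operators are
\[
A=-\Delta_{\mathbb S^n}+\frac{n(n-2)}4,\qquad
J_\nu u(\xi)=\int_{\mathbb S^n}\frac{u(\eta)}{|\xi-\eta|^\nu}\,dV_\eta\quad(0<\nu<n),
\]
with distances measured in $\mathbb R^{n+1}$, and the parameters satisfy
\begin{equation}
n\geq3,\qquad 0<\mu<n,\qquad p=\frac{2n-\mu}{n-2}.
\label{eq:parameters}
\end{equation}
We work in the subspace $H\subset H^1(\mathbb S^n)$ of functions invariant under
\begin{equation}
G=O(k)\times O(\ell),\qquad k,\ell\geq2,\qquad k+\ell=n+1.
\label{eq:group}
\end{equation}

The use of this symmetry goes back to Ding \cite{Ding}, who found solutions of the Yamabe equation with arbitrarily large energy. The analogous existence theorem for the Choquard equation is due to Almutairi and Gluck \cite{AG}. Positive solutions are classified in the whole range \eqref{eq:parameters} by a theorem of Dai, Liu and Qin \cite{DLQ}. Recently, Chen and Zhang \cite{CZ} determined the order of growth of the invariant minimax levels and proved sign change at every level after the first. Our purpose is to give a simpler proof of their result, and we keep their notation.

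Put $2^*=2n/(n-2)$ and $h=(n-2)/2$, so that $A=-\Delta_{\mathbb S^n}+h(h+1)$. We write $\|\cdot\|_s$ for the $L^s(\mathbb S^n)$ norm and $\langle\cdot,\cdot\rangle$ for the scalar product of the norm
\[
\|v\|^2=\int_{\mathbb S^n}\bigl(|\nabla v|^2+h(h+1)v^2\bigr)\,dV.
\]
The interaction and the energy are
\[
\mathcal D(v)=\int_{\mathbb S^n}J_\mu(|v|^p)|v|^p\,dV,\qquad
E(v)=\frac12\|v\|^2-\frac1{2p}\mathcal D(v).
\]
Let $\mathcal S$ be the unit sphere of $H$, let $i$ be the $\mathbb Z_2$-cohomological index \cite{FR}, and let $\Gamma_j$ consist of the compact symmetric sets $B\subset\mathcal S$ with $i(B)\geq j$. For $j\geq1$ the minimax levels are
\[
c_j=\inf_{B\in\Gamma_j}\sup_{w\in B}\Psi(w),\qquad
\Psi(w)=\max_{t>0}E(tw)=\frac{p-1}{2p}\mathcal D(w)^{-1/(p-1)}.
\]
The function $J_\mu1$ is a positive constant $\kappa_0$. Hence the nonzero constant solutions of \eqref{eq:main} are exactly $\pm a_0$, where $a_0^{2p-2}=h(h+1)/\kappa_0$ and $a_0>0$.

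\begin{theorem}[{Chen and Zhang \cite[Theorem~1.1]{CZ}}]
\label{thm:main}
Under \eqref{eq:parameters} and \eqref{eq:group}, the following hold.
\begin{enumerate}
\item[(a)] For some $C_1,C_2>0$ and all $j\geq1$,
\[
C_1j^{2p/(p-1)}\leq c_j\leq C_2j^{2p/(p-1)}.
\]
\item[(b)] For every $j\geq1$, equation \eqref{eq:main} has a solution $v\in H$ with $E(v)=c_j$.
\item[(c)] The solutions in $H$ of energy $c_1$ are exactly $\pm a_0$. Moreover, $c_1<c_2$.
\item[(d)] A solution in $H$ of energy $c_j$ with $j\geq2$ takes both signs.
\end{enumerate}
\end{theorem}

The proof in \cite{CZ} obtains compactness from the Hebey--Vaugon embedding theorem. Its growth bounds use a partition of the orbit interval that moves with the function, a weighted inequality on each cell, and bumps of variable width. Attainment and $c_1<c_2$ rest on the equivariant deformation lemma. The first level is identified through the sharp Hardy--Littlewood--Sobolev (HLS) and Sobolev inequalities, and sign change through the regularity theory of \cite{AG} and the classification in \cite{DLQ}.

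We use none of these tools. Beyond basic real and functional analysis, we need only the following standard facts.
\begin{enumerate}
\item[(i)] The index does not decrease under odd continuous maps, and $i(\mathbb S^{m-1})=m$ \cite{FR}. In particular, for $B\in\Gamma_j$ and $j\geq2$, each odd continuous map $B\to\mathbb R^{j-1}$ has a zero.
\item[(ii)] The inclusion $H^1\subset L^{2^*}$ and the map $J_\mu:L^{2n/(2n-\mu)}\to L^{2n/\mu}$ are bounded. So is $J_\nu:L^r\to L^s$ when $1\leq r,s<\infty$ and $1/s>1/r-1+\nu/n$. These are the Sobolev, HLS and Young inequalities, without best constants \cite[Chapters~4 and~8]{LL}.
\item[(iii)] On $L^{2n/(n+2)}$ one has $A^{-1}=\gamma_nJ_{n-2}$ with $\gamma_n>0$; this is the Newton potential transferred by stereographic projection. For $n<q<\infty$, the operator $A^{-1}$ maps $L^q$ into $W^{2,q}\subset C^1$ \cite[Chapter~9]{GT}.
\item[(iv)] A conformal diffeomorphism $F$ of $\mathbb S^n$ with length factor $\lambda$ has Jacobian $\lambda^n$ and satisfies $|F\xi-F\eta|^2=\lambda(\xi)\lambda(\eta)|\xi-\eta|^2$ \cite[Chapter~4]{LL}.
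\end{enumerate}

Several ideas below come from earlier work. From \cite{CZ} we keep the reduction of (a) to $L^{2^*}$ and $L^p$ estimates of order $1/j$ by means of odd maps, and the integrable weight $\rho^{-1/(n-1)}$. Lemma~\ref{lem:variation} is a variant of the radial lemma of Strauss \cite{Strauss}. Oscillation is played against total variation in the computation of Bernstein numbers \cite{LM,Lefevre}, and continuous thresholding is familiar from nonlinear widths \cite{DKLT}. Families parametrized by polynomials are standard in min--max geometry \cite{GG,Guth}. The power method was applied to odd families by Buslaev and Tikhomirov \cite{BT}, see also \cite{EL}, and gain estimates like \eqref{eq:gain} are known in optimization \cite{JNRS}. Finally, deriving symmetry from the linearized operator on a half domain is in the spirit of Pacella \cite{Pacella}, and Lenzmann \cite{Lenzmann} used Perron--Frobenius arguments for linearized Hartree operators. The two kernel fields that we compare appear in \cite[Proposition~9.1]{CZ}, where they serve to bound the nullity.

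\begin{remark}
Since (i) is the only property of the index that we use, the proof also applies to the levels defined by the Krasnosel'skii genus. The further results of \cite{CZ} on nodal domains and Morse indices, which assume $p\geq2$, are not treated here.
\end{remark}

Section~\ref{sec:compact} contains the variation estimate, and Section~\ref{sec:growth} the growth bounds. Section~\ref{sec:rigidity} takes the place of the cited regularity and classification theorems. The proof is completed in Section~\ref{sec:attain}. The letter $C$ denotes positive constants depending only on $n,k,\ell,\mu$.

\section{The orbit interval and invariant compactness}
\label{sec:compact}

Use the coordinates $\xi=(\cos t\,\omega,\sin t\,\theta)$ with $t\in I=(0,\pi/2)$, $\omega\in\mathbb S^{k-1}$ and $\theta\in\mathbb S^{\ell-1}$. Then
\[
dV=\rho(t)\,dt\,dV_\omega\,dV_\theta,\qquad \rho(t)=(\cos t)^{k-1}(\sin t)^{\ell-1}.
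\]
Each $v\in H$ has the form $v(\xi)=f(t)$, where the profile $f$ is locally absolutely continuous on $I$ and $|\nabla v|=|f'|$. For fixed $t\in I$, the functional $v\mapsto f(t)$ is bounded on $H$ by the one-dimensional Sobolev inequality.

Because $k-1,\ell-1\leq n-2$, the function $\rho^{-r}$ is integrable for $r<1/(n-2)$. The weight $\sigma=\rho^{(n-2)/(2n-2)}$ therefore satisfies
\begin{equation}
\sigma^2\rho^{-1}=\sigma^{-2^*}\rho=\rho^{-1/(n-1)}\in L^1(I).
\label{eq:weight}
\end{equation}
For the same reason, $\sigma^{-s}\rho\in L^1(I)$ for some $s>2^*$.

\begin{lemma}
\label{lem:variation}
There is $C_0>0$ such that every $v\in H$ with profile $f$ satisfies
\begin{equation}
\sup_I|\sigma f|+\int_I|(\sigma f)'|\,dt\leq C_0\|v\|.
\label{eq:variation}
\end{equation}
Consequently, $H\subset L^s$ for some $s>2^*$, and $H$ embeds compactly in $L^{2^*}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{eq:weight}, $\int_I\sigma|f'|\,dt\leq C\|v\|$. The function $\sigma$ vanishes at both ends of $I$, increases up to a point $t_0$, and then decreases. Insert $|f(t)|\leq|f(t_0)|+\bigl|\int_{t_0}^t|f'|\bigr|$ and apply Fubini's theorem on each side of $t_0$ to get
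\[
\int_I|\sigma'||f|\,dt\leq2\sigma(t_0)|f(t_0)|+\int_I\sigma|f'|\,dt\leq C\|v\|.
\]
This bounds the variation of $\sigma f$. Since $|f(t_0)|\leq C\|v\|$, it also bounds the supremum.

Thus $|f|\leq C_0\|v\|/\sigma$, which gives $v\in L^s$. If $v_m\rightharpoonup v$ in $H$, the profiles converge pointwise and are dominated by a multiple of $1/\sigma$. By \eqref{eq:weight} and dominated convergence, $v_m\to v$ in $L^{2^*}$.
\end{proof}

Set
\[
N(v)=J_\mu(|v|^p)|v|^{p-2}v,\qquad K(v)=A^{-1}N(v).
\]
The solutions of \eqref{eq:main} are the fixed points of $K$, and $\langle K(v),v\rangle=\mathcal D(v)>0$ for $v\neq0$. The map $K$ is odd and homogeneous of degree $2p-1$. It commutes with $G$, so it sends $H$ into $H$.

\begin{lemma}
\label{lem:weak}
If $v_m\rightharpoonup v$ in $H$, then $K(v_m)\to K(v)$ strongly in $H$ and $\mathcal D(v_m)\to\mathcal D(v)$.
\end{lemma}

\begin{proof}
The maps $v\mapsto|v|^p$ and $v\mapsto|v|^{p-2}v$ are continuous from $L^{2^*}$ to $L^{2n/(2n-\mu)}$ and $L^{2n/(n+2-\mu)}$, respectively. By HLS and H\"older, $N$ is continuous from $L^{2^*}$ to $L^{2n/(n+2)}\subset H^{-1}$. Now apply Lemma~\ref{lem:variation}.
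\end{proof}

\section{Growth of the minimax levels}
\label{sec:growth}

It is convenient to work with $\mathcal D$ in place of $\Psi$. We have
\begin{equation}
c_j=\frac{p-1}{2p}\,d_j^{-1/(p-1)},\qquad\text{where}\quad
d_j=\sup_{B\in\Gamma_j}\min_{w\in B}\mathcal D(w).
\label{eq:dj}
\end{equation}
From $|\xi-\eta|\leq2$ and HLS,
\begin{equation}
2^{-\mu}\|w\|_p^{2p}\leq\mathcal D(w)\leq C\|w\|_{2^*}^{2p}.
\label{eq:two-sided}
\end{equation}

\begin{proposition}
\label{prop:growth}
For all $j\geq1$ one has $C^{-1}j^{-2p}\leq d_j\leq Cj^{-2p}$.
\end{proposition}

\begin{proof}
We begin with the upper bound, which for $j=1$ follows from \eqref{eq:two-sided}. Let $j\geq2$ and $B\in\Gamma_j$. Put
\[
\varepsilon=\frac{C_0}{j-1},\qquad \chi(x)=\sgn(x)\,(|x|-\varepsilon)_+.
\]
For $w\in B$ with profile $f$, let $y_w=\chi(\sigma f)$. By \eqref{eq:variation}, the odd map $w\mapsto y_w$ is continuous in the supremum norm. Hence (i) provides $w\in B$ with
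\begin{equation}
\int_It^r\,y_w(t)\,dt=0,\qquad r=0,\ldots,j-2.
\label{eq:moments}
\end{equation}
Between two points where $y_w$ has opposite signs, $\sigma f$ varies by at least $2\varepsilon$. Its total variation is at most $C_0$, so $y_w$ changes sign fewer than $j-1$ times. Placing one simple root at each sign change, we obtain a nonzero polynomial $P$ of degree at most $j-2$ with $Py_w\geq0$. Now \eqref{eq:moments} forces $y_w=0$, that is, $|f|\leq\varepsilon/\sigma$. By \eqref{eq:weight}, $\|w\|_{2^*}\leq C/j$, and so $\min_B\mathcal D\leq Cj^{-2p}$.

For the lower bound, let $j\geq1$ and $\delta=1/(2j)$. Given $z\in\mathbb S^{j-1}$, define
\[
P_z(s)=\sum_{r=1}^{j}z_rs^{r-1},\qquad
f_z(t)=\int_t^{t+\delta}\sgn P_z(s)\,ds.
\]
Then $|f_z|\leq\delta$ and $f_z'(t)=\sgn P_z(t+\delta)-\sgn P_z(t)$ almost everywhere. Thus $f_z$ is the profile of a Lipschitz function $v_z\in H$ with $\|v_z\|\leq C$. The map $z\mapsto v_z$ is odd, and it is continuous into $H$ by dominated convergence.

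We have $|f_z(t)|=\delta$ unless $[t,t+\delta]$ contains a root of $P_z$. The exceptional $t$ form a set of measure at most $(j-1)\delta<1/2$. Since $\rho$ has a positive minimum on $[1/4,5/4]\subset I$, it follows that $\|v_z\|_p\geq C^{-1}/j$. The set $\{v_z/\|v_z\|:z\in\mathbb S^{j-1}\}$ lies in $\Gamma_j$ by (i), and $\mathcal D\geq C^{-1}j^{-2p}$ on it by \eqref{eq:two-sided}.
\end{proof}

\section{Rigidity of one-signed invariant solutions}
\label{sec:rigidity}

A conformal dilation and a rotation mixing the two factors each give a solution of the linearized equation. We show that on a hemisphere the first has one sign. The second changes sign there unless it is zero, and a comparison of the two forces it to vanish.

\begin{proposition}
\label{prop:rigidity}
If $v\in H\setminus\{0\}$ solves \eqref{eq:main} and $v\geq0$, then $v=a_0$.
\end{proposition}

\begin{proof}
It suffices to show that $v$ is constant. After exchanging the factors, we may assume $\ell\leq k$.

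\medskip\noindent\textbf{Regularity.}
Let $\alpha(u)=\inf\{a>0:|u|^{1/a}\in L^1(\mathbb S^n)\}$. H\"older's inequality gives $\alpha(u_1u_2)\leq\alpha(u_1)+\alpha(u_2)$, and (ii) gives $\alpha(J_\nu u)\leq(\alpha(u)-1+\nu/n)_+$ when $\alpha(u)<1$. By Lemma~\ref{lem:variation}, $\alpha(v)=\tau/2^*$ with $0\leq\tau<1$. Therefore
\[
\alpha(J_\mu(v^p))\leq\Bigl(\tau\Bigl(1-\frac\mu{2n}\Bigr)-\Bigl(1-\frac\mu n\Bigr)\Bigr)_+\leq\frac{\tau\mu}{2n}.
\]
Adding $\alpha(v^{p-1})=\tau(n+2-\mu)/(2n)$, we find $\alpha(N(v))\leq\tau(n+2)/(2n)$. The equation $v=\gamma_nJ_{n-2}N(v)$ then yields
\[
\tau\,\frac{n-2}{2n}\leq\Bigl(\tau\,\frac{n+2}{2n}-\frac2n\Bigr)_+,
\]
which is false for $0<\tau<1$. So $\tau=0$, and $N(v)\in L^q$ for every finite $q$. By (iii), $v\in C^1(\mathbb S^n)$. Also $v>0$, because the kernel of $J_{n-2}$ is bounded below. The profile $f$ thus lies in $C^1[0,\pi/2]$. It solves
\begin{equation}
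\rho^{-1}(\rho f')'=h(h+1)f-N(v)
\label{eq:ode}
\end{equation}
with $N(v)$ continuous and positive, and hence $f\in C^2(I)$.

\medskip\noindent\textbf{A Wronskian inequality.}
We claim that
\begin{equation}
g(t):=\sin t\,f'(t)+h\cos t\,f(t)>0,\qquad t\in I.
\label{eq:g}
\end{equation}
For any real $a$, differentiation gives
\[
\rho^{-1}\bigl(\rho\,(\sin^at)'\bigr)'=a(a+\ell-2)\sin^{a-2}t-a(a+n-1)\sin^at.
\]
In particular, $\zeta=\sin^{-h}t$ satisfies
\[
\rho^{-1}(\rho\zeta')'=h(h+1)\zeta+\frac{h(k-\ell+1)}{2\sin^2t}\,\zeta.
\]
Combining this with \eqref{eq:ode}, we see that $W=\rho(\zeta f'-\zeta'f)=\rho\zeta g/\sin t$ obeys
\[
W'=-\rho\zeta\Bigl(N(v)+\frac{h(k-\ell+1)}{2\sin^2t}\,f\Bigr)<0.
\]
Since $\rho(\pi/2)=0$, we have $W(\pi/2)=0$. Hence $W>0$ on $I$, which is \eqref{eq:g}.

\medskip\noindent\textbf{Two solutions of the linearized equation.}
For $F$ and $\lambda$ as in (iv), a change of variables gives
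\[
J_\nu\bigl(\lambda^{n-\nu/2}\,u\circ F\bigr)=\lambda^{\nu/2}\,(J_\nu u)\circ F.
\]
As $hp=n-\mu/2$, the case $\nu=\mu$ shows that $N(\lambda^h\,v\circ F)=\lambda^{n-h}N(v)\circ F$. The case $\nu=2h$ then shows that $\lambda^h\,v\circ F$ is again a fixed point of $K$.

Each $J_\nu$ is bounded on $C(\mathbb S^n)$ and $\min v>0$. So $K$ is differentiable at $v$ as a map of $C(\mathbb S^n)$, also when $p<2$. Its derivative is $L=\gamma_nJ_{n-2}M$, where
\[
M\phi=(p-1)J_\mu(v^p)\,v^{p-2}\phi+p\,v^{p-1}J_\mu(v^{p-1}\phi).
\]
If $F_s$ is the flow of a conformal vector field, the curve $s\mapsto\lambda_s^h\,v\circ F_s$ is differentiable in $C(\mathbb S^n)$ because $v\in C^1$. Its derivative at $s=0$ is therefore fixed by $L$. We apply this to $-\nabla\xi_1$, for which $\partial_s\lambda_s|_{s=0}=\xi_1$, and to the rotation field $\xi_1\partial_{k+1}-\xi_{k+1}\partial_1$. The result is a pair of continuous functions
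\[
\Phi=h\xi_1v-\nabla\xi_1\cdot\nabla v=g(t)\,\omega_1,\qquad
\Theta=f'(t)\,\omega_1\theta_1
\]
with $L\Phi=\Phi$ and $L\Theta=\Theta$. Both are odd in $\xi_1$.

\medskip\noindent\textbf{Comparison on a hemisphere.}
Let $\Sigma=\{\xi_1>0\}$. Identify continuous functions odd in $\xi_1$ with continuous functions on $\overline\Sigma$ that vanish on $\partial\Sigma$, and put $(\phi,\psi)=\int_\Sigma\phi\psi\,dV$. On this space $J_\nu$ has the symmetric kernel
\[
|\xi-\eta|^{-\nu}-|\xi-\bar\eta|^{-\nu}>0,\qquad\xi,\eta\in\Sigma,
\]
where $\bar\eta$ is the reflection of $\eta$ in $\{\xi_1=0\}$. Thus $J_{n-2}$ and $M$ are symmetric, and so is $ML$. Moreover, $M$ and $L$ send each nonzero $\phi\geq0$ to a function that is positive throughout $\Sigma$. In particular, $M\Phi>0$ on $\Sigma$ by \eqref{eq:g}.

Suppose that $f'\not\equiv0$. Then $\Theta$ is nonzero and odd in $\xi_{k+1}$, so its positive and negative parts $\Theta_\pm$ on $\Sigma$ are both nonzero. Hence
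\[
|\Theta|=|L\Theta_+-L\Theta_-|<L\Theta_++L\Theta_-=L|\Theta|\quad\text{on }\Sigma.
\]
Pairing with $M\Phi$ gives the contradiction
\[
(|\Theta|,M\Phi)<(L|\Theta|,M\Phi)=(|\Theta|,ML\Phi)=(|\Theta|,M\Phi).
\]
Therefore $v$ is constant.
\end{proof}

\section{Attainment of the levels and sign change}
\label{sec:attain}

One step of the power method is the odd continuous map
\[
T:\mathcal S\to\mathcal S,\qquad Tw=\frac{K(w)}{\|K(w)\|}.
\]

\begin{lemma}
\label{lem:power}
Every $w\in\mathcal S$ satisfies
\begin{equation}
\mathcal D(Tw)\geq\mathcal D(w)\bigl(1+p\|Tw-w\|^2\bigr).
\label{eq:gain}
\end{equation}
If $Tw=w$, then $v=\mathcal D(w)^{-1/(2p-2)}w$ solves \eqref{eq:main}. Every solution $v\in H\setminus\{0\}$ has energy $E(v)=\Psi(v/\|v\|)$.
\end{lemma}

\begin{proof}
The form $Q(a,b)=\int aJ_\mu b\,dV$ on $L^{2n/(2n-\mu)}$ is positive semidefinite. Indeed, $|x|^{-\mu}$ is a positive multiple of $\int_0^\infty e^{-s|x|^2}s^{\mu/2-1}\,ds$, and Gaussians are positive definite kernels on $\mathbb R^{n+1}$. Take $a=|Tw|^p$ and $b=|w|^p$. Convexity gives $a-b\geq p|w|^{p-2}w\,(Tw-w)$, and $J_\mu b\geq0$. Hence
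\[
\begin{aligned}
\mathcal D(Tw)-\mathcal D(w)&=Q(a-b,a-b)+2Q(a-b,b)\\
&\geq2p\langle K(w),Tw-w\rangle=p\|K(w)\|\,\|Tw-w\|^2.
\end{aligned}
\]
Since $\|K(w)\|\geq\langle K(w),w\rangle=\mathcal D(w)$, this proves \eqref{eq:gain}.

If $Tw=w$, then $K(w)=\mathcal D(w)w$, and $K(v)=v$ by homogeneity. Finally, any nonzero solution has $\|v\|^2=\mathcal D(v)$, so $E(v)=\frac{p-1}{2p}\|v\|^2=\Psi(v/\|v\|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Proposition~\ref{prop:growth} and \eqref{eq:dj}.

For (b), choose $B_m\in\Gamma_j$ with $\min_{B_m}\mathcal D\geq d_j-1/m$. By (i), $T(B_m)\in\Gamma_j$, so some $w_m\in B_m$ has $\mathcal D(Tw_m)\leq d_j$. As $d_j>0$, inequality \eqref{eq:gain} implies
\[
\mathcal D(w_m)\to d_j,\qquad\|Tw_m-w_m\|\to0.
\]
Along a subsequence, $w_m\rightharpoonup w$ in $H$. Lemma~\ref{lem:weak} gives $\mathcal D(w)=d_j$ and $K(w_m)\to K(w)\neq0$. Thus $Tw_m$ converges strongly, and so does $w_m$. It follows that $w\in\mathcal S$ and $Tw=w$. By Lemma~\ref{lem:power}, a multiple of $w$ is a solution of energy $c_j$.

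For (c), note that $d_1=\sup_{\mathcal S}\mathcal D$, since $\Gamma_1$ contains all antipodal pairs. We claim that every $w\in\mathcal S$ with $\mathcal D(w)=d_1$ is constant. The function $|w|\in\mathcal S$ is also a maximizer, so $T|w|=|w|$ by \eqref{eq:gain}. By Lemma~\ref{lem:power} and Proposition~\ref{prop:rigidity}, $|w|$ is constant. The profile of $w$ is continuous on $I$, and the claim follows. If $v\in H$ is a solution of energy $c_1>0$, then $v/\|v\|$ is a maximizer by Lemma~\ref{lem:power}, and so $v=\pm a_0$. Such a solution exists by (b), whence $E(\pm a_0)=c_1$.

By (i), every $B\in\Gamma_2$ meets the weakly compact set
\[
Z=\Bigl\{w\in H:\ \|w\|\leq1,\ \int_{\mathbb S^n}w\,dV=0\Bigr\}.
\]
By Lemma~\ref{lem:weak}, $\mathcal D$ attains its maximum on $Z$ at some $w$, and $d_2\leq\mathcal D(w)\leq d_1\|w\|^{2p}$. If $d_2=d_1$, then $w\in\mathcal S$ and $\mathcal D(w)=d_1$. The claim would make $w$ a nonzero constant of mean zero, which is absurd. Hence $d_2<d_1$, that is, $c_1<c_2$.

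For (d), let $v\in H$ be a solution of energy $c_j$ with $j\geq2$. Since $c_j\geq c_2>c_1>0$, it differs from $0$ and $\pm a_0$. Proposition~\ref{prop:rigidity}, applied to $v$ and to $-v$, shows that $v$ takes both signs.
\end{proof}

\begin{thebibliography}{99}
\raggedright

\bibitem{AG}
M. Almutairi and M. Gluck,
Infinitely many solutions to a conformally invariant elliptic equation with Choquard-type nonlinearity,
Ann. Mat. Pura Appl. 205 (2026), 1541--1575.

\bibitem{BT}
A. P. Buslaev and V. M. Tikhomirov,
Spectra of nonlinear differential equations and widths of Sobolev classes,
Mat. Sb. 181 (1990), 1587--1606.

\bibitem{CZ}
W. Chen and L. Zhang,
Minimax growth and Morse indices for the critical Choquard equation on the sphere,
arXiv:2611.20709 (2026).

\bibitem{DLQ}
W. Dai, Z. Liu and G. Qin,
Classification of nonnegative solutions to static Schr\"odinger--Hartree--Maxwell type equations,
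SIAM J. Math. Anal. 53 (2021), 1379--1410.

\bibitem{DKLT}
R. A. DeVore, G. Kyriazis, D. Leviatan and V. M. Tikhomirov,
Wavelet compression and nonlinear $n$-widths,
Adv. Comput. Math. 1 (1993), 197--214.

\bibitem{Ding}
W. Y. Ding,
On a conformally invariant elliptic equation on $\mathbb R^n$,
Comm. Math. Phys. 107 (1986), 331--335.

\bibitem{EL}
D. E. Edmunds and J. Lang,
Asymptotics for eigenvalues of a non-linear integral system,
arXiv:0705.0192 (2007).

\bibitem{FR}
E. R. Fadell and P. H. Rabinowitz,
Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems,
Invent. Math. 45 (1978), 139--174.

\bibitem{GG}
P. Gaspar and M. A. M. Guaraco,
The Allen--Cahn equation on closed manifolds,
arXiv:1608.06575 (2016).

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
Elliptic Partial Differential Equations of Second Order,
2nd ed., Springer, Berlin, 1983.

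\bibitem{Guth}
L. Guth,
Minimax problems related to cup powers and Steenrod squares,
Geom. Funct. Anal. 18 (2009), 1917--1987.

\bibitem{JNRS}
M. Journ\'ee, Yu. Nesterov, P. Richt\'arik and R. Sepulchre,
Generalized power method for sparse principal component analysis,
J. Mach. Learn. Res. 11 (2010), 517--553.

\bibitem{LM}
J. Lang and V. Musil,
Strict $s$-numbers of non-compact Sobolev embeddings into continuous functions,
arXiv:1709.01404 (2017).

\bibitem{Lefevre}
P. Lef\`evre,
The Volterra operator is finitely strictly singular from $L^1$ to $L^\infty$,
J. Approx. Theory 214 (2017), 1--8.

\bibitem{Lenzmann}
E. Lenzmann,
Uniqueness of ground states for pseudorelativistic Hartree equations,
Anal. PDE 2 (2009), 1--27.

\bibitem{LL}
E. H. Lieb and M. Loss,
Analysis,
2nd ed., American Mathematical Society, Providence, RI, 2001.

\bibitem{Pacella}
F. Pacella,
Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities,
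J. Funct. Anal. 192 (2002), 271--282.

\bibitem{Strauss}
W. A. Strauss,
Existence of solitary waves in higher dimensions,
Comm. Math. Phys. 55 (1977), 149--162.

\end{thebibliography}
\end{document}
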